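# Minimal fields of definition of modules by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson and Reichstein proved that a module over a finite-dimensional algebra, defined over a separable algebraic extension of a $C_1$-field, has a minimal field of definition. Scavia removed the separability hypothesis using algebraic stacks. We prove the stronger statement in one page, using only linear algebra, Fitting's lemma and the Krull–Schmidt theorem. We also give short proofs of the Benson–Reichstein theorems on algebras of finite representation type and on group algebras.

## 1. Introduction

Let $A$ be an algebra over a field $F$. For a field extension $K/F$, write $A_K=K\otimes_F A$, and use the same subscript for extension of scalars of modules. Unless stated otherwise, $A_K$-modules are finite-dimensional over $K$.

Let $M$ be an $A_K$-module and let $F\subseteq L\subseteq K$. An *$L$-form* of $M$ is an $A_L$-module $Y$ with $Y_K\cong M$. If one exists, we say that $M$ *descends* to $L$, or that $L$ is a *field of definition* of $M$. A field of definition is *minimal* if it is contained in all the others.

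The field $F$ has *dimension $\le 1$* if every finite-dimensional division algebra over $F$ is commutative. Every $C_1$-field has this property [GS, §6.2].

**Theorem 1.** *Let $F$ have dimension $\le1$, let $A$ be any $F$-algebra, and let $K/F$ be any field extension. If an $A_K$-module $M$ descends to some finite extension of $F$, then $M$ has a minimal field of definition, and this field is finite over $F$.*

*In particular, the conclusion holds for every $A_K$-module if $A$ is finitely generated and $K/F$ is algebraic.*

The last assertion follows from the first: adjoin to $F$ the entries of the matrices by which the generators of $A$ act.

Recall that an extension $K/F$, not necessarily algebraic, is *separable* if $K\otimes_F D$ is reduced for every field extension $D/F$. The field $F$ is *perfectly closed* in $K$ if every finite subextension of $K/F$ is separable.

**Theorem 2.** *Let $A$ be a finite-dimensional $F$-algebra of finite representation type. Assume that either*

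*(a) $F$ has dimension $\le1$ and $K/F$ is separable, or*

*(b) $F$ is a $C_1$-field and is perfectly closed in $K$.*

*Then every $A_K$-module has a minimal field of definition, and this field is finite over $F$.*

### Previous work

Benson and Reichstein [BR, Theorem 1.1] proved Theorem 1 for $F$ a $C_1$-field, $A$ finite-dimensional and $K/F$ separable algebraic. We use the numbering of their arXiv version; the journal version works with fields of dimension $\le1$. Their proof has three stages:

1. It reduces to a finite Galois extension, using the Noether–Deuring theorem.
2. It passes from descent of a power $M^n$ to descent of $M$, using the Wedderburn structure of endomorphism algebras.
3. It descends the Galois orbit sums of indecomposable summands.

Fei [F, §2] gives a compact form of the Galois orbit argument over $k((t))$, for $k$ algebraically closed of characteristic zero. The finite-field version is due to Deng and Du [DD]. All these arguments need separability.

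Scavia [S, Corollary 4.6] proved the theorem for finitely generated $A$ and arbitrary algebraic $K/F$. His proof uses the residual gerbe of $M$ in the algebraic stack of modules. It also uses the description of such gerbes by projective modules, due to Biswas, Dhillon and Hoffmann [BDH, Theorem 5.3].

Theorem 2(b) is [BR, Theorem 1.2]. The proof there relies on Tachikawa's decomposition theorem for infinite-dimensional modules.

### What is new

The contribution is the proof of Theorem 1. We show directly that $M$ descends to the intersection of its fields of definition. The device is the space of endomorphisms of a test module that factor through a power of $M$. Being a linear subspace, it is automatically defined over that intersection. This lets us split the same summand off all forms of $M$ at once.

The proof uses none of the three stages above, no field automorphisms and no geometry. Separability plays no role, so Scavia's generality costs nothing extra.

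The individual ingredients are classical. Restriction of scalars and commutativity modulo the radical are used in [BDH, BR, S], and the multiplicity-one property in Step 3 below appears, for separable extensions, in [DD, F]. Step 1 is the usual proof, going back at least to Weil, that a subspace has a smallest field of definition. Step 2 uses the usual identification of induction with coinduction.

Section 3 proves Theorem 2 without Tachikawa's theorem. Section 4 treats the two remaining main results of [BR], one of which needs an additional hypothesis.

## 2. Proof of Theorem 1

Write $U\mid V$ if $U$ is isomorphic to a direct summand of $V$. We use three textbook facts.

* **Krull–Schmidt and Fitting** [L, §19]. A module is a direct sum of indecomposables, which are unique up to order and isomorphism. The endomorphism algebra of an indecomposable has nilpotent radical, and the quotient by the radical is a division algebra.
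* **Hom commutes with extension of scalars.** For $A_L$-modules $U,V$ we have $\operatorname{Hom}_{A_K}(U_K,V_K)=K\otimes_L\operatorname{Hom}_{A_L}(U,V)$. Indeed, homomorphisms are the solutions of a linear system with coefficients in $L$.
* **Echelon bases.** A subspace of $K^n$ has a unique basis in reduced row echelon form.

Let $K_0$ be the intersection of all fields of definition of $M$. It is finite over $F$, so it too has dimension $\le1$. We must show that $M$ descends to $K_0$. Replacing $F$ and $A$ by $K_0$ and $A_{K_0}$, we may assume:

$$M\text{ descends to a finite extension of }F,\text{ and its fields of definition intersect in }F. \tag{$*$}$$

We prove by induction on $\dim_K M$ that every $M$ satisfying $(*)$ descends to $F$. The case $M=0$ is trivial.

Let $M\neq0$, and let $X$ be an $E$-form of $M$ with $[E:F]<\infty$. Viewed as an $A$-module, $X$ is finite-dimensional over $F$, so it has an indecomposable summand $N$. Fix $A$-linear maps
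$$N\xrightarrow{\ i\ }X\xrightarrow{\ \pi\ }N,\qquad \pi i=1_N,$$
and put $R=\operatorname{End}_A(N)$. For any field of definition $L$ and any $L$-form $Y$ of $M$, let
$$T(Y)\subseteq \operatorname{End}_{A_L}(N_L)=L\otimes_F R$$
be the span of all composites of $A_L$-linear maps $N_L\to Y\to N_L$. This includes the case $L=K$, $Y=M$.

**Step 1.** *There is a subspace $T_0\subseteq R$ such that $T(Y)=L\otimes_F T_0$ for all $L$ and $Y$.*

Take coordinates with respect to an $F$-basis of $R$. Since Hom commutes with extension of scalars, $T(M)$ is the $K$-span of $T(Y)$. So $T(M)$ and $T(Y)$ have the same reduced echelon basis. The coordinates of this basis therefore lie in every field of definition, and by $(*)$ they lie in $F$. Let $T_0$ be the $F$-span of this basis.

**Step 2.** *The identity $1_N$ lies in $T_0$.*

Choose a nonzero $F$-linear map $\lambda\colon E\to F$. As $E$ is a field, the pairing $(c,d)\mapsto\lambda(cd)$ is nondegenerate. So we have an isomorphism of $A_E$-modules
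$$N_E\xrightarrow{\ \sim\ }\operatorname{Hom}_F(E,N),\qquad c\otimes n\longmapsto\bigl(d\mapsto\lambda(cd)\,n\bigr).$$
Under this identification, $x\mapsto(d\mapsto\pi(dx))$ is an $A_E$-linear map $q\colon X\to N_E$. Evaluating at $d=1$ gives $(\lambda\otimes1)q=\pi$.

Let $j\colon N_E\to X$ be the $E$-linear extension of $i$. Then $qj\in T(X)$, so by Step 1 we have $qj=\sum_k c_k\otimes t_k$ with $c_k\in E$ and $t_k\in T_0$. For every $n\in N$,
$$n=\pi i(n)=(\lambda\otimes1)\,qj(1\otimes n)=\sum_k\lambda(c_k)\,t_k(n).$$
Hence $1_N=\sum_k\lambda(c_k)t_k\in T_0$.

**Step 3.** *We have $N_L\mid Y$ for all $L$ and $Y$.*

By Steps 1 and 2, the identity of $N_L$ factors through some power $Y^r$, so $N_L\mid Y^r$. By Krull–Schmidt it suffices to show that no indecomposable occurs twice in $N_L$.

Let $J$ be the radical of $R$. The division algebra $R/J$ is commutative, because $F$ has dimension $\le1$. So every commutator in $L\otimes_F R$ lies in the nilpotent ideal $L\otimes_F J$. If $N_L$ had a summand $U\oplus U$ with $U\ne0$, its matrix units would give the commutator
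$$e_{12}e_{21}-e_{21}e_{12}=e_{11}-e_{22}.$$
This is not nilpotent, since its square is the nonzero idempotent $e_{11}+e_{22}$.

**Step 4.** *Induction.*

By Step 3 with $Y=M$, write $M\cong N_K\oplus M'$. For any $L$-form $Y$ of $M$, Step 3 also gives $Y\cong N_L\oplus Y'$, and then $Y'_K\cong M'$ by Krull–Schmidt. So every field of definition of $M$ is a field of definition of $M'$, and $M'$ satisfies $(*)$. By induction $M'$ descends to $F$. Hence so does $M\cong N_K\oplus M'$. ∎

## 3. Proof of Theorem 2

We first check that (b) implies (a). Only characteristic $p>0$ needs an argument. By MacLane's criterion [St, Tag 030W], $K/F$ is separable if $K\otimes_F F^{1/p}$ is reduced.

Over a $C_1$-field, every form $c_0x_0^p+\dots+c_px_p^p$ has a nontrivial zero, so $[F:F^p]\le p$. Thus either $F^{1/p}=F$, or $F^{1/p}=F[x]/(x^p-t)$ for some $t\notin F^p$. In the second case $t\notin K^p$, because $F$ is perfectly closed in $K$. In both cases $K\otimes_F F^{1/p}$ is a field.

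Now assume (a). By Theorem 1 it suffices to show that each $A_K$-module $M$ descends to a finite extension of $F$. A compositum of finitely many finite extensions is finite, so we may assume that $M$ is indecomposable. Steps 1 and 2 below reprove the case we need of a result of Jensen and Lenzing [JL, Theorem 3.3]. Step 1 is a standard chain argument in the style of Harada–Sai and Auslander.

**Step 1.** *Choice of a test module $N$.*

As an $A$-module, $M$ may be infinite-dimensional, but it is the directed union of its finite-dimensional submodules. Consider chains of $A$-linear maps
$$U_0\to U_1\to\dots\to U_m\xrightarrow{\ i\ }M\qquad(m\ge0)$$
with nonzero composite, where the $U_k$ are finite-dimensional indecomposables and no map $U_{k-1}\to U_k$ is an isomorphism. Such chains exist with $m=0$.

Their lengths are bounded. Indeed, if $N_1,\dots,N_s$ represent all indecomposable $A$-modules, then the non-isomorphisms between them lie in the nilpotent radical of $\operatorname{End}_A(N_1\oplus\dots\oplus N_s)$. Take a longest chain and put $N=U_m$.

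Let $W$ be a finite-dimensional $A$-submodule of $M$ containing $i(N)$, and decompose it into indecomposables $W_l$. Some component $N\to W_l$ of $i$ is nonzero on the image of $U_0$. This component is an isomorphism, since otherwise $N\to W_l\subseteq M$ would lengthen the chain. Hence $i\colon N\to W$ is a split injection.

Put $N^*=\operatorname{Hom}_F(N,F)$, a right $A$-module. Tensor products commute with direct limits, so
$$1\otimes i\colon N^*\otimes_A N\longrightarrow N^*\otimes_A M\quad\text{is injective.}$$

**Step 2.** *We have $M\mid N_K$.*

Let $R=\operatorname{End}_A(N)$, let $J$ be its radical, and let $D=R/J$, which is a field. Tensor–Hom adjunction gives
$$\operatorname{Hom}_F(N^*\otimes_A N,F)=R,\qquad \operatorname{Hom}_K(N^*\otimes_A M,K)=\operatorname{Hom}_{A_K}(M,N_K).$$
In both cases the pairing is $\langle f,\nu\otimes x\rangle=\nu(f(x))$, with $\nu$ extended $K$-linearly in the second.

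Since $J\ne R$, some nonzero $\xi\in N^*\otimes_A N$ is orthogonal to $J$. By Step 1 there is an $A_K$-linear map $q\colon M\to N_K$ with $\langle q,(1\otimes i)\xi\rangle\ne0$. Let $j\colon N_K\to M$ be the $K$-linear extension of $i$, and write $qj=\sum_k c_k\otimes r_k\in K\otimes_F R$. Then
$$\sum_k c_k\langle r_k,\xi\rangle=\langle q,(1\otimes i)\xi\rangle\ne0,$$
so $qj\notin K\otimes_F J$.

The quotient $D_K$ is reduced, because $K/F$ is separable. So $qj$ is not nilpotent, and neither is $jq\in\operatorname{End}_{A_K}(M)$. By Fitting's lemma $jq$ is invertible, and hence $M\mid N_K$.

**Step 3.** *$M$ descends to a finite extension of $F$.*

We use the following fact, here and in Section 4.

> $(\dagger)$ If $\Omega$ is algebraically closed and $L\subseteq\Omega$ is a subfield, then a finite subset of $\Omega$ stable under $\operatorname{Aut}(\Omega/L)$ consists of elements algebraic over $L$.

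Indeed, a transcendental element $c$ belongs to a transcendence basis, and so is conjugate to $c^n$ for every $n\ge1$.

The finite-dimensional commutative algebra $D_{\overline K}$ has finitely many idempotents. By $(\dagger)$, their coordinates in an $F$-basis of $D$ are algebraic over $F$. So there is a finite subextension $L/F$ of $K/F$ such that $D_L$ contains all idempotents of $D_K$.

Idempotents lift modulo nilpotent ideals. Hence the number of indecomposable summands of $N_L$ equals the number of primitive idempotents of $D_L$, and likewise over $K$. These numbers agree, so every indecomposable summand of $N_L$ stays indecomposable over $K$. By Step 2 and Krull–Schmidt, one of these summands is an $L$-form of $M$. ∎

## 4. Essential dimension

Let $\operatorname{ed}(M)$ be the least transcendence degree over $F$ of a field of definition of $M$. Let $\operatorname{ed}(\mathrm{Mod}_A)$ be the supremum of $\operatorname{ed}(M)$ over all $K$ and all $A_K$-modules $M$.

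**Corollary 3** ([BR, Theorem 1.4]). *Let $F$ be any field of characteristic $p>0$, and let $G$ be a finite group with Sylow $p$-subgroup $P$. Then $\operatorname{ed}(\mathrm{Mod}_{FG})$ is $0$ if $P$ is cyclic, and is infinite otherwise.*

*Proof.* If $P$ is cyclic, then $\mathbb F_pG$ has finite representation type [H]. By Theorem 2 over $\mathbb F_p$, every $KG$-module descends to a finite subfield $\mathbb F_q$ of $K$. It therefore descends to the algebraic extension $F\mathbb F_q$ of $F$.

Otherwise $P$ has a quotient $\langle g,h\rangle\cong(\mathbb Z/p)^2$. Let $K$ be an algebraic closure of the rational function field $F(t_1,\dots,t_n)$. For $c\in K$, define a $KP$-module $V_c$ by
$$g\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h\mapsto\begin{pmatrix}1&c\\0&1\end{pmatrix}.$$
These modules are indecomposable. They are pairwise non-isomorphic, since $h-1=c(g-1)$ on $V_c$.

Let $M=\operatorname{Ind}_P^G(V_{t_1}\oplus\dots\oplus V_{t_n})$. The set of $c$ with $V_c\mid\operatorname{Res}_P M$ is finite by Krull–Schmidt, and it contains $t_1,\dots,t_n$. If $M$ descends to $L$, this set is stable under $\operatorname{Aut}(K/L)$. By $(\dagger)$, the $t_k$ are algebraic over $L$. Hence $\operatorname{ed}(M)\ge n$. ∎

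Under either hypothesis of Theorem 2 we have $\operatorname{ed}(M)=0$. In particular, this holds for every $K$ when $F$ is perfect of dimension $\le1$ and $A$ has finite representation type.

Theorem 1.3 of the arXiv version of [BR] asserts the same for every $C_1$-field $F$ and every $K$. This is too strong, because inseparable extensions need not preserve finite representation type.

**Example 4.** Let $F=k(t)$ with $k$ algebraically closed of characteristic $p$, so that $F$ is a $C_1$-field. The algebra
$$A=F[x,y]/(x^2,\,y^p-t)\cong F(t^{1/p})[x]/(x^2)$$
has two indecomposable modules. Let $K=F(s,u)$, with $s^p=t$ and $u$ transcendental over $F$. Let $x$ act on $M=K^2$ by a nonzero matrix $\varepsilon$ with $\varepsilon^2=0$, and let $y$ act by $s+u\varepsilon$.

On any $L$-form of $M$, the operators $1,x,y$ are matrices over $L$. The first two are linearly independent, and $y=s\cdot1+u\cdot x$. This forces $s,u\in L$. So $L=K$ and $\operatorname{ed}(M)=1$.

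The two hypotheses of Theorem 2 also cannot be merged into "$F$ has dimension $\le1$ and is perfectly closed in $K$". The field extension in the next example is MacLane's.

**Example 5.** Let $F$ be the separable closure of the rational function field $\mathbb F_p(a,b)$; it has dimension $\le1$. Let $A$ be the field $F(\alpha,\beta)$, where $\alpha^p=a$ and $\beta^p=b$, so that $[A:F]=p^2$. Inside the rational function field $A(u)$, put $v=\alpha+u\beta$ and $K=F(u,v)$. Then $[K:F(u)]=p$.

The algebraic closure of $F$ in $K$ is $F'=K\cap A$. If $F'\ne F$, then $[F':F]=p$ and $K=F'(u)$. But then $v\in F'(u)$ gives $\alpha,\beta\in F'$, a contradiction. So $F$ is algebraically closed, and hence perfectly closed, in $K$.

On the $A_K$-module $M=A(u)$, the operators $1$ and $\beta$ are linearly independent over $K$, and $\alpha=v\cdot1-u\cdot\beta$. As in Example 4, the only field of definition of $M$ is $K$, which is not finite over $F$.
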